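\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[top=1in,bottom=1in,left=1.3in,right=1.3in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\W}{\textnormal{\textsf{W}}}
\newcommand{\QW}{\textnormal{\textsf{QW}}}
\newcommand{\QM}{\textnormal{\textsf{QM}}}
\newcommand{\SQW}{\textnormal{\textsf{SQW}}}
\newcommand{\QMA}{\textnormal{\textsf{QMA}}}
\newcommand{\FPQT}{\textnormal{\textsf{FPQT}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\problem}[1]{\textsc{#1}}
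\setlist[description]{font=\normalfont\itshape, itemsep=0pt, topsep=4pt}

\title{\Large\bf A Direct Weft-1 Verifier for the\\
  Weighted Local Hamiltonian Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The weighted local Hamiltonian problem asks for the lowest energy of a local
  Hamiltonian among states of Hamming weight $k$.
  Bremner, Ji, Li, Mathieson and Morales placed it in $\QW[1]$ using
  weight-preserving circuits, error reduction and a spatially sparse clock
  construction.
  We give a short proof of their theorem that needs none of these tools.
  Our verifier applies one fixed measurement to each qubit of the original
  witness, tosses independent biased coins, and evaluates a CNF formula of
  constant width.
  We also give a direct proof that the problem is $\QM[1]$-hard.
\end{abstract}

\section{Introduction}

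In parameterized complexity~\cite{DF13}, the class $\W[1]$ is defined by
verifiers of constant depth that take a witness of Hamming weight $k$ and have
at most one large gate on any path.
Weighted satisfiability of constant-width CNF formulas lies in this class for an
immediate reason: copy the variables, evaluate the clauses in parallel, and take
one AND.

The quantum counterpart of constraint satisfaction is the local Hamiltonian
problem~\cite{KSV02}.
Its weighted version, in which the state has exactly $k$ excitations, was
introduced in~\cite{BJM22} together with the quantum class $\QW[1]$.
Here the classical argument breaks down, because qubits cannot be copied and the
terms need not commute.
The main theorem of Bremner, Ji, Li, Mathieson and Morales~\cite{BJL22} is that
the problem nevertheless belongs to $\QW[1]$.
Their proof, the only one we know of, has four stages.
It turns the Hamiltonian into a weight-preserving circuit, amplifies that circuit
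by singular value transformation~\cite{GSLW19}, converts it into an almost
spatially sparse Hamiltonian following~\cite{OT08}, and tests the new terms in
parallel groups.

In this paper we show that the classical argument does work, once it is preceded
by a single layer of one- and two-qubit gates.

\subsection{Summary of Main Results}

We prove the containment with the definitions and hypotheses
of~\cite[Theorem~3.1]{BJL22}.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
  For every constant $\ell$ and every inverse-polynomial promise gap,
  \problem{Weight-$k$ $\ell$-Local Hamiltonian} is in $\QW[1]$.
\end{theorem}

The whole proof is in Section~\ref{sec:main}.
The reduction is classical, runs in polynomial time, and leaves the witness and
the parameter $k$ unchanged.
The verifier has one large gate, a final AND, so the problem lies in the subclass
$\SQW[1]$, as was also shown in~\cite{BJL22}.

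The same chain of reductions is used in~\cite{BJL22} to prove $\QM[1]$-hardness,
which links the problem to the quantum exponential time hypothesis.
To show that the chain can be avoided there too, we include a separate direct
argument.

\begin{theorem}[Informal version of Theorem~\ref{thm:hard}]
  \problem{Weight-$k$ $6$-Local Hamiltonian} is $\QM[1]$-hard.
\end{theorem}

\subsection{Proof Techniques}

A verifier for $H=\sum_{j=1}^m H_j$ faces two obstacles.
The first is that many noncommuting terms may share a qubit.
We measure every qubit once, with a fixed informationally complete measurement.
Each $\bra{\psi}H_j\ket{\psi}$ is then the mean of a bounded function of a few
outcome bits.
These bits are classical, so all the terms can have copies of them.

The second obstacle is that the energy is a sum, while our large gate computes an
AND.
We let each term veto the witness with a small probability, of order $\epsilon$,
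that is affine in its estimated energy.
Two vetoes rarely occur together.
The probability of at least one veto is therefore the sum of the individual
probabilities, up to $O(m^2\epsilon^2)$.
The energy gap contributes $\epsilon(b-a)$, which dominates this error for a
suitable inverse-polynomial $\epsilon$.

The ingredients have precedents.
Morimae, Nagaj and Schuch~\cite{MNS16} test the energy with single-qubit
measurements by sampling one Pauli term, and Alagic, Childs, Grilo and
Hung~\cite{ACGH20} choose the measurement bases independently of that term.
The estimator in Lemma~\ref{lem:measure} is a classical shadow~\cite{HKP20}, in
the form for informationally complete measurements found
in~\cite{Acharya21,Stricker22}.
Ji and Wu~\cite{JW09} use gates close to the identity so that a constant-depth
circuit reflects a Hamiltonian to first order.
Classical fanout followed by one AND is how~\cite{BJL22} checks its clock
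register.
Our contribution is to combine the shadow estimator with independent rare vetoes,
so that the verifier never has to select a term or route qubits to it.

\subsection{Organization}

Section~\ref{sec:background} fixes the definitions.
Section~\ref{sec:main} proves containment in $\QW[1]$.
Section~\ref{sec:hard}, which is independent of it, proves hardness.
Section~\ref{sec:discussion} describes the limits of the method.

\section{Background and Notation}\label{sec:background}

The definitions are those of~\cite[Section~2]{BJL22}.
A state has \emph{weight} $k$ if it lies in the span of the computational basis
states with exactly $k$ ones.

\begin{definition}[Circuits and weft]
  Circuits are built from arbitrary one- and two-qubit gates, generalised Toffoli
  gates, and classical fanout gates.
  A fanout gate adds one bit to any number of targets.
  It is \emph{classical} if the targets are fresh qubits in state $\ket{0}$ and
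  later gates use the qubits of the fanout only as controls.
  The \emph{weft} is the largest number of generalised Toffoli gates on a path
  from an input to an output.
\end{definition}

Ancillas start in $\ket{0}$, and a circuit accepts when its output qubit is
measured to be $1$.
The thresholds $a,b,c,s$ below are functions of $n$, with $c,s\in[0,1]$.

\begin{definition}[\problem{Weight-$k$ Weft-$t$ Depth-$d$ Quantum Circuit
  Satisfiability}$(c,s)$]\hfill
  \begin{description}
    \item[Instance:] A circuit of weft $t$ and depth $d$, with $n$ witness qubits
      and $\poly(n)$ ancillas.
    \item[Parameter:] $k$.
    \item[Yes:] Some witness of weight $k$ is accepted with probability at least
      $c$.
    \item[No:] Every witness of weight $k$ is accepted with probability at most
      $s$.
  \end{description}
\end{definition}

\begin{definition}
  A parameterized problem is in $\QW_{c,s}[t]$ if it has an $\FPQT$ reduction to
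  the problem above for some constant $d$.
  It is in $\QW[t]$ if this holds for some $c,s$ with $c-s>1/\poly(n)$.
\end{definition}

Our reductions run in classical polynomial time and bound the new parameter by a
function of the old one.
Such maps are in particular $\FPQT$ reductions~\cite{BJM22}.

\begin{definition}[\problem{Weight-$k$ $\ell$-Local Hamiltonian}$(a,b)$]\hfill
  \begin{description}
    \item[Instance:] $H=\sum_{j=1}^m H_j$ on $n$ qubits, where $m=\poly(n)$ and
      each $H_j$ is Hermitian, satisfies $\norm{H_j}\le1$, and acts on a set
      $S_j$ of at most $\ell$ qubits.
    \item[Parameter:] $k$.
    \item[Yes:] $\bra{\psi}H\ket{\psi}\le a$ for some state $\ket{\psi}$ of weight
      $k$.
    \item[No:] $\bra{\psi}H\ket{\psi}\ge b$ for every state $\ket{\psi}$ of weight
      $k$.
  \end{description}
\end{definition}

The locality $\ell\ge1$ is a constant.
By adding zero terms, we take $m$ to be a fixed polynomial in $n$.
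We write $\delta\le1$ for the reciprocal of a fixed polynomial with
$b-a\ge\delta$.
We may assume $|a|,|b|\le m+1$.
Indeed, since $\norm{H}\le m$, resetting $(a,b)$ to $(-m-\delta,-m)$ when $a<-m$,
or to $(m,m+\delta)$ when $b>m$, preserves all yes- and no-instances.

\section{Weighted Local Hamiltonian is in $\QW[1]$}\label{sec:main}

\begin{theorem}\label{thm:main}
  If $b-a\ge\delta=1/\poly(n)$, then \problem{Weight-$k$ $\ell$-Local
  Hamiltonian}$(a,b)$ is in $\QW_{c,s}[1]$ for some $c,s$ with
  \[
    c-s\ \ge\ \frac{\delta^2}{32\cdot 9^{\ell}m^2}.
  \]
\end{theorem}

We first record two standard facts, with proofs, and then build the verifier.

\subsection{One Measurement for All Terms}

Let $\Sigma=\{0,1\}^2$.
For $y\in\Sigma^n$ and a set $S$ of qubits, $y_S$ is the restriction of $y$ to
$S$.

\begin{lemma}\label{lem:measure}
  There is a two-qubit gate $V$ with the following property.
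  Apply $V$ to each qubit of an $n$-qubit state $\ket{\psi}$ together with a fresh
  ancilla, and let $y\in\Sigma^n$ be the outcome of measuring all $n$ pairs in the
  computational basis.
  For every Hermitian $A$ with $\norm{A}\le1$ on a set $S$ of at most $\ell$
  qubits, there is a function $f\colon\Sigma^S\to[-3^\ell,3^\ell]$, computable
  from $A$ alone, such that $\mathbb{E}\,f(y_S)=\bra{\psi}A\ket{\psi}$.
\end{lemma}

\begin{proof}
  We use the tetrahedral measurement.
  For $u=(u_1,u_2)\in\Sigma$, define from the Pauli matrices
  \[
    T_u=\frac{(-1)^{u_1}X+(-1)^{u_2}Y+(-1)^{u_1+u_2}Z}{\sqrt3},\qquad
    E_u=\frac{I+T_u}{4},\qquad D_u=\frac{I+3T_u}{2}.
  \]
  Each $T_u$ has eigenvalues $\pm1$, and $\sum_uT_u=0$.
  Hence $E_u=\proj{e_u}$ for some vectors $\ket{e_u}$, and $\sum_uE_u=I$.
  The map $\ket{\phi}\ket{0}\mapsto\sum_u\langle e_u|\phi\rangle\ket{u}$ is
  therefore an isometry, and we extend it to a unitary $V$.
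  For $z\in\Sigma^S$ put $E_z=\bigotimes_{q\in S}E_{z_q}$ and
  $D_z=\bigotimes_{q\in S}D_{z_q}$.
  Then $\Pr[y_S=z]=\bra{\psi}E_z\ket{\psi}$.

  Since $\tr(T_uT_v)$ is $2$ for $u=v$ and $-2/3$ otherwise, $\tr(E_uD_v)$ is $1$
  for $u=v$ and $0$ otherwise.
  So $\{E_z\}$ and $\{D_z\}$ are dual bases of the operators on $S$, and
  $A=\sum_z\tr(AD_z)E_z$.
  Thus $f(z)=\tr(AD_z)$ has the required mean.
  It is real, and since $D_u$ has eigenvalues $2$ and $-1$, we have
  $|f(z)|\le\norm{A}\,\norm{D_z}_1\le3^\ell$.
\end{proof}

\subsection{Weft-1 Evaluation of CNF Formulas}

\begin{lemma}\label{lem:cnf}
  Fix $w$.
  From a CNF formula $F$ with at most $w$ literals per clause, one can build in
  polynomial time a constant-depth circuit whose only generalised Toffoli gate is
  its last gate.
  The circuit accepts a state with the probability that the outcome of measuring
  that state in the computational basis satisfies $F$.
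\end{lemma}

\begin{proof}
  Fan out each variable to one fresh qubit per occurrence.
  For each clause, copy its occurrences by CNOT gates into fresh work qubits, and
  reversibly compute its value from these into one more fresh qubit.
  That computation is a unitary on at most $w+1$ qubits, and any such unitary is a
  product of a number of one- and two-qubit gates bounded in terms of
  $w$~\cite{Barenco95}.
  Different clauses use disjoint qubits and run in parallel.
  Finally, one generalised Toffoli gate computes the AND of the clause values.

  The fanouts are classical, because their qubits are used afterwards only as
  controls of CNOT gates.
  The circuit maps $\ket{x}\ket{0\cdots0}$ to a basis state
  $\ket{x}\ket{g(x)}\ket{F(x)}$, which gives the stated acceptance probability.
\end{proof}

\subsection{$\QW[1]$ Verification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $K=3^\ell$ and $\epsilon=\delta/(16K^2m^2)$.
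  Let $f_j$ be the function that Lemma~\ref{lem:measure} assigns to $H_j$, and set
  \[
    p_j(z)=\epsilon\bigl(K+f_j(z)\bigr)\in[0,2K\epsilon]
    \qquad\text{for } z\in\Sigma^{S_j}.
  \]
  The circuit $\mathcal C$ acts on an $n$-qubit witness $\ket{\psi}$ as follows.
  \begin{enumerate}
    \item Apply $V$ to each witness qubit and a fresh ancilla.
      These pairs hold $y$.
    \item For each $j$ and each $z\in\Sigma^{S_j}$, rotate a fresh ancilla to
      $\sqrt{1-p_j(z)}\,\ket{0}+\sqrt{p_j(z)}\,\ket{1}$.
      This qubit holds a coin $r_{j,z}$.
    \item Apply the circuit of Lemma~\ref{lem:cnf} for the formula
      \[
        F(y,r)=\bigwedge_{j=1}^m\ \bigwedge_{z\in\Sigma^{S_j}}
        \bigl(y_{S_j}\ne z\ \vee\ r_{j,z}=0\bigr).
      \]
  \end{enumerate}
  Each of the at most $4^\ell m$ brackets is a clause with at most $2\ell+1$
  literals.
  So $\mathcal C$ has polynomial size, constant depth and weft $1$.

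  Let $B_j$ be the event that the coin $r_{j,z}$ with $z=y_{S_j}$ equals $1$.
  The circuit rejects exactly when some $B_j$ occurs.
  The coins are independent of one another and of $y$.
  Given $y$, the events $B_j$ are therefore independent, with probabilities
  $p_j(y_{S_j})$.
  Averaging over $y$ and using Lemma~\ref{lem:measure},
  \[
    \Pr[B_j]=\epsilon\bigl(K+\bra{\psi}H_j\ket{\psi}\bigr),\qquad
    \Pr[B_i\cap B_j]\le(2K\epsilon)^2\quad(i\ne j).
  \]
  The first two inclusion--exclusion bounds now give
  \[
    0\ \le\ \sum_j\Pr[B_j]-\Pr[\mathcal C\text{ rejects}]
    \ \le\ \sum_{i<j}\Pr[B_i\cap B_j]
    \ \le\ 2K^2m^2\epsilon^2=\frac{\epsilon\delta}{8}.
  \]
  The reduction computes the gates to $O(\log n)$ bits, in polynomial time.
  Gate errors add in operator norm and there are $\poly(n)$ gates, so this
  precision suffices to change the acceptance probability by at most a further
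  $\epsilon\delta/8$.
  Hence, for every state $\ket{\psi}$,
  \begin{equation}\label{eq:affine}
    \Bigl|\Pr[\mathcal C\text{ rejects }\ket{\psi}]
    -\epsilon\bigl(Km+\bra{\psi}H\ket{\psi}\bigr)\Bigr|
    \ \le\ \frac{\epsilon\delta}{4}.
  \end{equation}
  Define
  \[
    c=1-\epsilon\Bigl(Km+a+\frac{\delta}{4}\Bigr),\qquad
    s=1-\epsilon\Bigl(Km+b-\frac{\delta}{4}\Bigr).
  \]
  These depend only on $n$, lie in $[0,1]$, and satisfy
  $c-s\ge\epsilon\delta/2=\delta^2/(32\cdot9^\ell m^2)$.
  By~\eqref{eq:affine}, a state of energy at most $a$ is accepted with probability
  at least $c$, and a state of energy at least $b$ with probability at most $s$.
  Applying this to states of weight $k$ shows that $(H,k)\mapsto(\mathcal C,k)$
  maps yes-instances to yes-instances and no-instances to no-instances.
\end{proof}

\section{Weighted Local Hamiltonian is $\QM[1]$-Hard}\label{sec:hard}

We recall the miniaturized problem of~\cite[Section~5.2]{BJL22}.

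\begin{definition}[\problem{Mini-QCSAT}$(c,s)$]\hfill
  \begin{description}
    \item[Instance:] Integers $k,n$ in unary, and a weft-$1$ circuit with at most
      $k\log n$ qubits (ancillas included) and at most $k\log n$ gates.
    \item[Parameter:] $k$.
    \item[Yes:] Some witness is accepted with probability at least $c$.
    \item[No:] Every witness is accepted with probability at most $s$.
  \end{description}
  The class $\QM[1]$ consists of the problems with an $\FPQT$ reduction to this
  one for some $c,s$ with $c-s>1/\poly(n)$.
\end{definition}

\begin{theorem}\label{thm:hard}
  If $c-s\ge\delta=1/\poly(n)$, then \problem{Mini-QCSAT}$(c,s)$ reduces in
  polynomial time to \problem{Weight-$(2k+1)$ $6$-Local Hamiltonian}$(a,b)$, for
  some $a,b$ with an inverse-polynomial gap.
\end{theorem}

The tools here are known.
We use Kitaev's Hamiltonian~\cite{KSV02} with a small output
penalty~\cite{KKR06,DGF22}, which removes the need for error reduction.
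We then apply the weight-one encoding of~\cite{BJL22} to the Hamiltonian rather
than to the circuit.

\begin{proof}
  Let $M=2^{\lceil\log n\rceil}$.
  Add ancillas until there are $2k\log M$ qubits, and group them into $2k$
  \emph{blocks} of dimension $M$.
  A Toffoli gate with $h$ controls is an exact product of $O(h)$ two-qubit gates,
  given $h$ reusable ancillas~\cite[Section~4.3]{NC00}, and a fanout is a product
  of CNOT gates.
  So we can write the circuit as a product $U_T\cdots U_1$ of
  $O(k^2\log^2n)$ two-qubit gates.
  A clock with basis $\ket{0},\dots,\ket{T}$ forms one more block.
  Pad with identity gates so that the sum of the block dimensions, $N=2kM+T+1$,
  equals $C(n+k)^4+k$ for a large constant integer $C$.
  Then $N$ determines $n$, $k$ and $T$.

  \emph{The clock Hamiltonian.}
  Put $\mu=\delta/(8(T+1))$ and $\eta=\mu^2/(T+1)$.
  Let $\Lambda$ be the sum of $\proj{1}_q$ over the ancillas $q$, let
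  $\Delta_t=\bra{t}\otimes I-\bra{t-1}\otimes U_t$, and define
  \[
    G=\proj{0}\otimes\Lambda+\sum_{t=1}^T\Delta_t^\dagger\Delta_t
      +\eta\,\proj{T}\otimes\proj{0}_{\mathrm{out}}.
  \]
  Every state has the form $\sum_t\ket{t}\otimes U_t\cdots U_1\phi_t$ with
  $\sum_t\norm{\phi_t}^2=1$.
  With $R=\proj{0}_{\mathrm{out}}U_T\cdots U_1$, its energy is
  \[
    \langle\phi_0,\Lambda\phi_0\rangle+\sum_{t=1}^T\norm{\phi_t-\phi_{t-1}}^2
    +\eta\norm{R\phi_T}^2.
  \]
  For a yes-instance with witness $\ket{\psi}$, taking every $\phi_t$ to be
  $\ket{\psi}\ket{0\cdots0}/\sqrt{T+1}$ gives energy at most
  $a_0=\eta(1-c)/(T+1)$.

  For a no-instance, we claim that every state has energy at least
  $b_0=\eta(1-s-\delta/2)/(T+1)$.
  As $b_0\le\eta$, we need only consider states of energy at most $\eta$.
  Let $\phi$ be the projection of $\phi_0$ onto $\ker\Lambda$, so that
  $\norm{\phi_0-\phi}^2\le\langle\phi_0,\Lambda\phi_0\rangle$.
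  The triangle and Cauchy--Schwarz inequalities give
  $\norm{\phi_t-\phi}\le\sqrt{(T+1)\eta}=\mu$ for all $t$.
  All these vectors have norm at most $1$, so
  $\norm{\phi}^2\ge\norm{\phi_t}^2-2\mu$, and averaging over $t$ gives
  $\norm{\phi}^2\ge1/(T+1)-2\mu$.
  The claim follows from
  \[
    \norm{R\phi_T}^2\ \ge\ \norm{R\phi}^2-2\mu\ \ge\ (1-s)\norm{\phi}^2-2\mu
    \ \ge\ \frac{1-s}{T+1}-4\mu=\frac{b_0}{\eta}.
  \]

  \emph{The encoding.}
  Give each block one qubit for each of its basis states, $N$ qubits in all, and
  encode the basis state $u$ by a single $1$ at position $u$.
  The operator $G$ is a sum of at most $N$ terms, each acting on at most three
  blocks and having matrix entries of modulus at most $1$.
  Expand each term into products of matrix units $\ket{u}\bra{v}$ on its blocks.
  Replace each unit by $\sigma_u^+\sigma_v^-$, where $\sigma^+=\ket{1}\bra{0}$ and
  $\sigma^-=\ket{0}\bra{1}$.
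  This respects adjoints.
  Pairing products with their adjoints, we obtain a $6$-local Hamiltonian
  $\widetilde G$ whose terms have norm at most $2$, with
  $\norm{\widetilde G}\le N^7$.
  It preserves the weight of each block, and it acts as $G$ when every block has
  weight one.
  Put $J=N^7+1$ and
  \[
    H=\frac{\widetilde G}{J}+\sum_{u<v\text{ in the same block}}\proj{11}_{u,v}.
  \]
  The space of weight $2k+1$ splits into $H$-invariant sectors according to the
  weights of the $2k+1$ blocks.
  In the sector where all these weights are one, $H$ acts as $G/J$.
  In any other sector some block has weight at least two, so the energy is at
  least $1-N^7/J=1/J\ge b_0/J$.
  We may therefore take $a=a_0/J$ and $b=b_0/J$.
  These are functions of $N$, and $b-a\ge\eta\delta/(2J(T+1))\ge1/\poly(N)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The estimate~\eqref{eq:affine} holds for every state.
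The weight plays no part in the analysis, so the same verifier serves for any
other restriction on the witness.
This is why no weight-preserving gates are needed.

The method has two limits, neither of which affects Theorem~\ref{thm:main}.
First, the coins use one-qubit rotations that depend on the instance and are
specified by $O(\log n)$ bits.
The definition of $\QW[1]$ allows such gates, but our argument does not give
constant depth over a fixed finite gate set.
Second, even a state of zero energy can be vetoed.
We therefore do not recover the separate theorem of~\cite[Section~4]{BJL22} on
frustration-free Hamiltonians, which requires perfect completeness.
It would be interesting to find an equally direct verifier for that case.
Whether the weighted local Hamiltonian problem is complete for $\QW[1]$, as asked
in~\cite{BJL22}, is not settled here.

\end{document}
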